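\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Partially closed cubes]{Partially closed cubes and the shameful inequality for subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be any collection of proper flats of a classical Weyl arrangement of rank $\ell$ and Coxeter number $h$. We prove that $\chi(\A,t)/t^\ell$ is weakly increasing for real $t\geq h-1$. In the proof, we remove facets of a cube in the order given by an alcove, and then sum over all alcoves.

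In type $A$, this extends Dong's ``shameful inequality'' from graphs to hypergraphs and to every class of colorings closed under refinement. In particular, it settles the Dichromatic Shameful Conjecture and the Dichromatic Monotonicity Conjecture. We also prove that the normalized order polynomial $\Omega(P,t)/t^n$ of every poset with $n$ elements is weakly decreasing for $t\geq 3n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Arrangements of subspaces}

Let $\A$ be a finite set of proper linear subspaces of $V=\bR^\ell$. Its characteristic polynomial is
\[
\chi(\A,t)=\sum_{\mathcal S\subset\A}(-1)^{|\mathcal S|}\,t^{\dim\cap\mathcal S},
\]
where the empty intersection is $V$. A graph $\Gamma$ with $n$ vertices defines a subarrangement of the Weyl arrangement of type $A_{n-1}$, and the chromatic polynomial $P(\Gamma,t)$ is $t$ times its characteristic polynomial.

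The ratio $P(\Gamma,q)/q^n$ is the probability that a random $q$-coloring is proper. It need not increase with $q$: for a large complete bipartite graph $K_{a,a}$, it is smaller at $q=3$ than at $q=2$. Bartels and Welsh \cite{bw} conjectured that it cannot drop from $q=n-1$ to $q=n$. This became known as the ``shameful conjecture''. It predicts $P(\Gamma,n)\geq eP(\Gamma,n-1)$, and Seymour \cite{sey} obtained this inequality with $685/252$ in place of $e$. The conjecture was proved in the following form.

\begin{theorem}[Dong \cite{dong}]
\label{thm:dong}
If $\Gamma$ is a graph with $n\geq2$ vertices and $t\geq n$, then
\[
\frac{P(\Gamma,t)}{t^n}\geq\frac{P(\Gamma,t-1)}{(t-1)^n}.
\]
\end{theorem}

Later work replaced the bound on $t$ by one depending on the maximum degree $\Delta$. Fadnavis \cite{fad} obtained $36\Delta^{3/2}$, Ning and Yang \cite{ny} obtained $10\Delta^{3/2}$, and Zhao, Kang and Wang \cite{zkw} obtained a constant multiple of $\Delta$. All of these results concern graphs.

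\subsection{Main results}

The dichromatic polynomial $P_D(q)$ of a digraph $D$ counts the $q$-colorings of its vertices with no monochromatic directed cycle. The corresponding arrangement contains subspaces of arbitrary codimension. Crew, Keller, Kuehr, Lin, Monroy Rodr\'iguez and Williams proposed the following.

\begin{conjecture}[{\cite[Conjectures 1 and 2]{crew}}]
\label{conj:di}
Let $D$ be a digraph with $n\geq 2$ vertices.
\begin{itemize}
\item[(a)] $P_D(n)/n^n\geq P_D(n-1)/(n-1)^n$ (``Dichromatic Shameful Conjecture'').
\item[(b)] $P_D(q)/q^n$ is weakly increasing for $q\geq n-1$ (``Dichromatic Monotonicity Conjecture'').
\end{itemize}
\end{conjecture}

Towards (a), they proved the analogue of Seymour's bound.

A related problem concerns the order polynomial $\Omega(P,q)$, which counts the weakly order-preserving maps from an $n$-element poset $P$ to $\{1,\dots,q\}$. Kahn and Saks conjectured that $\Omega(P,q)/q^n$ is weakly decreasing on the positive integers \cite[Exercise 3.163]{ec1}. It is known to be so once $q$ is large enough in terms of $P$. Chan, Pak and Panova \cite{cpp} compared the values at $q$ and at multiples of $q$, and Ferroni, Morales and Panova \cite{fmp} proved monotonicity for the posets of skew shapes.

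Our results are as follows. By a \emph{flat} of a hyperplane arrangement we mean an intersection of some of its hyperplanes.

\begin{theorem}
\label{thm:main}
\begin{itemize}
\item[(i)] Let $\Phi$ be a root system of type $A_\ell$, $B_\ell$, $C_\ell$ or $D_\ell$, with Coxeter number $h$. For every set $\A$ of proper flats of its Weyl arrangement, $\chi(\A,t)/t^\ell$ is weakly increasing on the real interval $[h-1,\infty)$ (Theorems \ref{thm:ABC} and \ref{thm:D}).
\item[(ii)] Both parts of Conjecture \ref{conj:di} are true. They hold for real $q$, for all hypergraphs, and more generally for every class of colorings closed under refinement (Corollaries \ref{cor:refine} and \ref{cor:di}).
\item[(iii)] For every poset $P$ with $n$ elements, $\Omega(P,t)/t^n$ is weakly decreasing on $[3n,\infty)$ (Corollary \ref{cor:order}).
\end{itemize}
\end{theorem}

In (ii), the endpoint $n-1$ cannot be replaced by $n-2$ (Remark \ref{rem:sharp}). We do not treat the exceptional root systems. In (iii) we make no assertion for $t<3n$.

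\subsection{Outline of the proof}

Our method has a parallel in Yoshinaga's work on the Shi and Linial arrangements \cite{yos}. He divides the lattice points of a dilated parallelepiped among partially closed alcoves by a tie-breaking rule. Two facts make this partition effective. Removing a facet shifts the parameter of a counting function, and the sum over all alcoves has a product form because they fill the parallelepiped. Both facts have analogues in our argument.

Following Blass and Sagan \cite{bs}, we regard $\chi(\A,q)/q^\ell$ as the proportion of the lattice points of a cube that avoid $\A$. An alcove of the unit cube orders the coordinates. We pass to a smaller cube by removing facets in this order, and each step shifts the parameter in a single factor of the count. This leads to a formula of the shape
\begin{equation}
\label{eq:intro}
\frac{d}{dt}\frac{\chi(\A,t)}{t^\ell}=\sum_{X\subset X'}c_{X,X'}(t)\,\bigl(\gamma(X')-\gamma(X)\bigr)
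\end{equation}
(Theorem \ref{thm:derivative}). Here $X,X'$ are flats, and $\gamma(X)\in\{0,1\}$ equals $1$ when $X$ lies in no member of $\A$. The differences in (\ref{eq:intro}) are nonnegative, and the coefficients do not depend on $\A$.

For a single alcove, the coefficients can be negative. Their average over all alcoves, however, is an integral over the unit cube, which factors over the blocks of a flat (Proposition \ref{prop:product}). An elementary estimate shows that this average is nonnegative for $t>h-1$ in types $A$, $B$ and $C$. Type $D$ needs an additional symmetry argument. Theorem \ref{thm:dong} is not used.

Averaging a telescoping sum over all orders is a familiar device; see Radhakrishnan \cite{rad} and Chatterjee \cite{cha}. For order polynomials, flats are replaced by faces of alcoves. There we obtain the coefficients from a Poisson equation and a maximum principle, in the spirit of Helffer and Sj\"ostrand \cite{hs}, under a weak dependence condition of Dobrushin's kind \cite{dob}.

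We fix notation in \S\ref{sec:back}, derive (\ref{eq:intro}) in \S\ref{sec:cubes}, and estimate its coefficients in \S\ref{sec:sum}. The main results are proved in \S\ref{sec:mono}.

\section{Background}
\label{sec:back}

\subsection{Flats of classical Weyl arrangements}

Fix $m\in\{1,2\}$. Put $G=\{1\}$ if $m=1$, and $G=\{\pm1\}$ if $m=2$. For a finite set $J$, let $L(J)$ be the set of flats of the arrangement
\[
x_i=0,\qquad x_i=gx_j\qquad(i,j\in J,\ i\neq j,\ g\in G)
\]
in $\bR^J$, including $\bR^J$ itself. We write $I=\{1,\dots,\ell\}$ and $V=\bR^I$.

For $J=I$, this is the Weyl arrangement of type $A_\ell$ when $m=1$, and of type $B_\ell$ or $C_\ell$ when $m=2$. In these cases
\begin{equation}
\label{eq:h}
h-1=1+m(\ell-1).
\end{equation}
The Weyl arrangement $\A_{D_\ell}$ ($\ell\geq4$) consists of the hyperplanes $x_i=\pm x_j$. Its flats belong to $L(I)$ with $m=2$. It has $h-1=2\ell-3$ and (see \cite{bs})
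\begin{equation}
\label{eq:chiD}
\chi(\A_{D_\ell},t)=(t-\ell+1)\prod_{j=1}^{\ell-1}(t-2j+1).
\end{equation}

Let $X\in L(J)$. The coordinates that do not vanish identically on $X$ fall into \emph{blocks}: two of them are in the same block if they agree up to sign on $X$. The number of blocks is $\dim X$. For $T\subset J$, let $X_T\in L(T)$ be the coordinate projection of $X$, and put
\[
k_T(X)=\dim X_T=\#\{\text{blocks of $X$ meeting $T$}\}.
\]

Let $i\in I$ and $Y\in L(I\sm i)$. The flats in $L(I)$ that project onto $Y$ are $Y^*=Y\times\bR$ and the following hyperplanes of $Y^*$:
\[
Y^0=\{x\in Y^*\mid x_i=0\},\qquad
Y^{B,g}=\{x\in Y^*\mid x_i=gx_{\min B}\}.
\]
Here $B$ is a block of $Y$ and $g\in G$. We denote the set of these $1+m\dim Y$ hyperplanes by $\cH(Y)$.

\subsection{Lattice points in a cube}

For $X\in L(J)$, define
\[
\nu_t(X)=\frac{p_{\dim X}(t)}{t^{|J|}},\qquad
p_k(t)=\prod_{j=0}^{k-1}(t-1-mj).
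\]
For a function $\gamma:L(I)\to\bR$, set
\[
F_\gamma(t)=\sum_{X\in L(I)}\gamma(X)\nu_t(X).
\]
We call $\gamma$ \emph{increasing} if $X\subset X'$ implies $\gamma(X)\leq\gamma(X')$.

Given $\A\subset L(I)\sm\{V\}$, let $\gamma_\A(X)=0$ if $X$ lies in a member of $\A$, and $\gamma_\A(X)=1$ otherwise. This function is increasing.

\begin{proposition}[cf.\ \cite{bs}]
\label{prop:count}
We have $\chi(\A,t)/t^\ell=F_{\gamma_\A}(t)$.
\end{proposition}

\begin{proof}
Let $q=1+mr$ with $r$ a positive integer, and consider the $q$-element set
\[
E_q=\{0\}\cup\{ga\mid g\in G,\ a=1,\dots,r\}.
\]
A flat $X$ contains $q^{\dim X}$ points of the cube $E_q^I$. By inclusion and exclusion, exactly $\chi(\A,q)$ points of the cube avoid $\A$.

Call the smallest flat containing a point its \emph{support}. A point avoids $\A$ if and only if its support $X$ has $\gamma_\A(X)=1$. The points with support $X$ are obtained by giving the blocks nonzero values with distinct absolute values, so there are $p_{\dim X}(q)$ of them. Thus the identity holds at infinitely many values of $t$, and hence identically.
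\end{proof}

\subsection{Alcoves of the unit cube}

Up to a set of measure zero, $(0,1)^I$ is the disjoint union of the type $A$ alcoves
\[
A_w=\{\theta\mid 1>\theta_{w(1)}>\dots>\theta_{w(\ell)}>0\}\qquad(w\in\frakS_\ell).
\]
Each has volume $1/\ell!$. Let $T_i(w)$ be the set of entries preceding $i$ in the word $w(1)\cdots w(\ell)$. Then
\begin{equation}
\label{eq:Ti}
T_i(w)=\{j\mid\theta_j>\theta_i\}\qquad\text{for }\theta\in A_w.
\end{equation}

\section{Partially closed cubes}
\label{sec:cubes}

\subsection{Removing facets}

Let $q=1+mr$ with an integer $r>\ell$. For $T\subset I$, remove from $E_q^I$ the facets $|x_j|=r$ with $j\in T$. What remains is the \emph{partially closed cube}
\[
C_T=E_{q-m}^T\times E_q^{I\sm T}.
\]
Every alcove $A_w$ gives a partition
\[
E_q^I=E_{q-m}^I\sqcup\bigsqcup_{i\in I}\bigl(C_{T_i(w)}\sm C_{T_i(w)\cup i}\bigr),
\]
in which a point on several of these facets is assigned to the earliest one.

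To count the points of $C_T$ with support $X$, first choose the values of the blocks meeting $T$. The count is $p_{\dim X}(q)$, with $q$ shifted to $q-m$ in the first $k_T(X)$ factors. The proportion of such points is therefore $\nu^T_{q-m,q}(X)$, where
\[
\nu^T_{s,t}(X)=\nu_t(X)\,\frac{\nu_s(X_T)}{\nu_t(X_T)}.
\]
Note that $\nu^\emptyset_{s,t}=\nu_t$ and $\nu^I_{s,t}=\nu_s$. We need the infinitesimal effect of removing the facets of one more coordinate. In the rest of this section, all identities are identities of rational functions.

\begin{definition}
For $i\in I$, $T\subset I\sm i$ and $X\in L(I)$, put
\[
\delta_{i,T}(X)=\frac{\partial}{\partial s}\Bigl(\nu^{T\cup i}_{s,t}(X)-\nu^T_{s,t}(X)\Bigr)\Big|_{s=t}.
\]
\end{definition}

Since $k_{T\cup i}(X)-k_T(X)\in\{0,1\}$, logarithmic differentiation gives
\begin{equation}
\label{eq:delta}
\delta_{i,T}(X)=\nu_t(X)\left(\frac{k_{T\cup i}(X)-k_T(X)}{t-1-mk_T(X)}-\frac1t\right).
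\end{equation}

\begin{lemma}
\label{lem:delta}
\begin{itemize}
\item[(1)] For $w\in\frakS_\ell$ and $X\in L(I)$,
\[
\frac{d}{dt}\nu_t(X)=\sum_{i\in I}\delta_{i,T_i(w)}(X).
\]
\item[(2)] For $Y\in L(I\sm i)$ and $T\subset I\sm i$,
\[
\delta_{i,T}(Y^*)+\sum_{X\in\cH(Y)}\delta_{i,T}(X)=0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) The differences $\nu^{T_i(w)\cup i}_{s,t}-\nu^{T_i(w)}_{s,t}$ telescope to $\nu_s-\nu_t$.

(2) Put $k=\dim Y$ and $k_T=k_T(Y)$. We have
\begin{equation}
\label{eq:fiber}
\nu_t(Y^*)=\frac{t-1-mk}{t}\,\nu_t(Y),\qquad
\nu_t(X)=\frac{\nu_t(Y)}{t}\quad(X\in\cH(Y)).
\end{equation}
These weights sum to $\nu_t(Y)$. The numerator in (\ref{eq:delta}) is $1$ for $Y^*$ and for the $m(k-k_T)$ flats $Y^{B,g}$ with $B\cap T=\emptyset$. It is $0$ for the other members of $\cH(Y)$. Hence the sum in question is
\[
\nu_t(Y)\left(\frac{(t-1-mk)+m(k-k_T)}{t\,(t-1-mk_T)}-\frac1t\right)=0.\qedhere
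\]
\end{proof}

\subsection{A formula for the derivative}

From now on $r$ denotes $(t-1)/m$, which need not be an integer.

\begin{definition}
\label{def:U}
For $Y\in L(I\sm i)$ and a block $B$ of $Y$, define
\[
U(Y,B)=\frac1{\ell!}\sum_{\substack{w\in\frakS_\ell\\ B\cap T_i(w)=\emptyset}}\frac1{r-k_{T_i(w)}(Y)}.
\]
For $X\in\cH(Y)$, define $c(Y,X)$ by
\[
c(Y,Y^0)=\frac{\nu_t(Y)}{t^2},\qquad
c(Y,Y^{B,g})=\frac{\nu_t(Y)}{t}\left(\frac1t-\frac{U(Y,B)}{m}\right).
\]
\end{definition}

\begin{theorem}
\label{thm:derivative}
For every $\gamma:L(I)\to\bR$,
\begin{equation}
\label{eq:derivative}
F_\gamma'(t)=\sum_{i\in I}\ \sum_{Y\in L(I\sm i)}\ \sum_{X\in\cH(Y)}c(Y,X)\bigl(\gamma(Y^*)-\gamma(X)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix $w$. By Lemma \ref{lem:delta} (1),
\[
F_\gamma'(t)=\sum_{i\in I}\sum_{X\in L(I)}\gamma(X)\,\delta_{i,T_i(w)}(X).
\]
For each $i$, group the flats $X$ by their projection $Y$ to $\bR^{I\sm i}$. By Lemma \ref{lem:delta} (2), the group belonging to $Y$ contributes
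\[
-\sum_{X\in\cH(Y)}\delta_{i,T_i(w)}(X)\bigl(\gamma(Y^*)-\gamma(X)\bigr).
\]
By (\ref{eq:delta}) and (\ref{eq:fiber}), the average of $-\delta_{i,T_i(w)}(X)$ over $w$ is $c(Y,X)$.
\end{proof}

\begin{example}
Let $\Phi=A_2$, with lines $H_1=\{x_1=0\}$, $H_2=\{x_2=0\}$ and $H_3=\{x_1=x_2\}$. The only value of $U$ is $\frac1{2(t-1)}$, and (\ref{eq:derivative}) reads
\[
\begin{split}
t^3F_\gamma'(t)={}&(t-2)\bigl(\gamma(V)-\gamma(H_3)\bigr)\\
&+\sum_{i=1}^2\Bigl((t-1)\bigl(\gamma(V)-\gamma(H_i)\bigr)+\gamma(H_i)-\gamma(\{0\})\Bigr).
\end{split}
\]
The coefficients are nonnegative for $t\geq2=h-1$. For $\A=\{H_1,H_2,H_3\}$ we obtain $(3t-4)/t^3$, the derivative of $(t-1)(t-2)/t^2$.
\end{example}

\section{Summation over alcoves}
\label{sec:sum}

We need $U(Y,B)\leq m/t$. Each term $1/(r-k_T(Y))$ in Definition \ref{def:U} is at least $1/r>m/t$ in the range of interest, so the alcoves have to be treated together.

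Throughout this section, fix $Y\in L(I\sm i)$ of dimension $k$ and a block $B$ of $Y$. Let $b=|B|$, let $b_1,\dots,b_{k-1}$ be the sizes of the other blocks, and put
\[
N=b_1+\dots+b_{k-1}.
\]
Then $k-1\leq N\leq\ell-2$.

\subsection{A product formula}

\begin{proposition}
\label{prop:product}
If $r>k-1$, then
\begin{equation}
\label{eq:product}
U(Y,B)=\int_0^1\!\!\int_0^1\tau^b\,(1-y)^{r-k}\prod_{j=1}^{k-1}\bigl(1-\tau^{b_j}y\bigr)\,dy\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $B\cap T=\emptyset$, and let $a(T)$ be the number of other blocks disjoint from $T$. Then $k_T(Y)=k-1-a(T)$, so
\[
\frac1{r-k_T(Y)}=\int_0^1(1-y)^{r-k+a(T)}\,dy.
\]
By (\ref{eq:Ti}), averaging over $w$ amounts to integrating over $\theta\in(0,1)^I$, with $T=\{j\mid\theta_j>\theta_i\}$.

Fix $\theta_i=\tau$. A block is disjoint from $T$ when all its coordinates are at most $\tau$, and different blocks involve different coordinates. The integral over these coordinates therefore factors. The block $B$ contributes $\tau^b$, and a block of size $b_j$ contributes
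\[
(1-\tau^{b_j})+\tau^{b_j}(1-y)=1-\tau^{b_j}y.\qedhere
\]
\end{proof}

\subsection{Estimates}

\begin{lemma}
\label{lem:estimate}
\begin{itemize}
\item[(1)] If $r\geq N+1$, then $U(Y,B)\leq\frac1{r+1}$.
\item[(2)] If $r\geq N$ and some $b_j\geq2$, then $U(Y,B)\leq\frac2{2r+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $r>k-1$, so (\ref{eq:product}) applies. Fix $\tau,y\in(0,1)$ and put $z_j=1-\tau^jy$. For $j\geq1$,
\[
z_j^2-z_{j-1}z_{j+1}=y\tau^{j-1}(1-\tau)^2\geq0.
\]
Hence $z_{j+1}/z_j\leq z_1/z_0$ for all $j\geq0$. Also $z_0\leq z_1$.

(1) We have $z_{b_j}\leq z_1(z_1/z_0)^{b_j-1}$. So the integrand in (\ref{eq:product}) is at most
\[
\tau\,z_0^{\,r-1-N}z_1^{\,N}\leq\tau\,z_1^{\,r-1}.
\]
Substituting $v=\tau y$, we get
\[
U(Y,B)\leq\int_0^1\!\!\int_v^1(1-v)^{r-1}\,d\tau\,dv=\frac1{r+1}.
\]

(2) For one index $j$ with $b_j\geq2$, use $z_{b_j}\leq z_2(z_1/z_0)^{b_j-2}$ instead. The integrand is then at most
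\[
\tau\,z_0^{\,r-N}z_1^{\,N-2}z_2\leq\tau\,z_1^{\,r-2}z_2.
\]
The same substitution gives
\[
\begin{split}
U(Y,B)&\leq\int_0^1\!\!\int_v^1(1-v)^{r-2}(1-\tau v)\,d\tau\,dv
=\int_0^1(1-v)^r\Bigl(1+\frac v2\Bigr)dv\\
&=\frac1{r+1}\Bigl(1+\frac1{2r+4}\Bigr)
\leq\frac1{r+1}\Bigl(1+\frac1{2r+1}\Bigr)=\frac2{2r+1}.
\end{split}
\]
\end{proof}

\section{Monotonicity}
\label{sec:mono}

\subsection{Types $A$, $B$ and $C$}

\begin{theorem}
\label{thm:ABC}
If $\gamma:L(I)\to\bR$ is increasing, then $F_\gamma(t)$ is weakly increasing for $t\geq1+m(\ell-1)$. In particular, Theorem \ref{thm:main} (i) holds in types $A$, $B$ and $C$.
\end{theorem}

\begin{proof}
Let $t>1+m(\ell-1)$, that is, $r>\ell-1$. Then $\nu_t(Y)>0$ for all $Y$. Since $N\leq\ell-2$, Lemma \ref{lem:estimate} (1) gives
\[
\frac{U(Y,B)}m\leq\frac1{m(r+1)}\leq\frac1{1+mr}=\frac1t.
\]
Thus every term of (\ref{eq:derivative}) is nonnegative. The last assertion follows from (\ref{eq:h}) and Proposition \ref{prop:count}.
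\end{proof}

\subsection{Colorings of hypergraphs and digraphs}

Let $\cF$ be a set of partitions of an $n$-element set, $n\geq2$. The colorings whose nonempty color classes form a partition in $\cF$ are counted by
\[
P(\cF,t)=\sum_{\pi\in\cF}t(t-1)\cdots(t-|\pi|+1).
\]

\begin{corollary}
\label{cor:refine}
If $\cF$ is closed under refinement, then $P(\cF,t)/t^n$ is weakly increasing on $[n-1,\infty)$.
\end{corollary}

\begin{proof}
Take $m=1$, $\ell=n-1$ and the ground set $\{0,1,\dots,\ell\}$, and put $x_0=0$. To a partition $\pi$ associate the flat $X_\pi$ on which $x_i=x_j$ whenever $i$ and $j$ lie in the same part. This is a bijection onto $L(I)$, and finer partitions give larger flats. So the indicator function $\gamma$ of $\{X_\pi\mid\pi\in\cF\}$ is increasing.

As $\dim X_\pi=|\pi|-1$, we have $F_\gamma(t)=P(\cF,t)/t^n$. Now apply Theorem \ref{thm:ABC}.
\end{proof}

\begin{corollary}
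\label{cor:di}
Let $H$ be a hypergraph with $n\geq2$ vertices, and let $P(H,t)$ be the polynomial counting its colorings with no monochromatic edge. Then $P(H,t)/t^n$ is weakly increasing on $[n-1,\infty)$. The same holds for $P_D(t)/t^n$ for every digraph $D$ with $n$ vertices. In particular, Conjecture \ref{conj:di} is true.
\end{corollary}

\begin{proof}
The partitions in which no part contains an edge form a set closed under refinement. For a digraph, take the hypergraph whose edges are the vertex sets of its directed cycles.
\end{proof}

\begin{remark}
\label{rem:sharp}
\begin{itemize}
\item[(1)] Corollary \ref{cor:refine} also covers conditions involving several color classes. An example is given by the acyclic colorings of a graph, that is, the proper colorings with no two-colored cycle.
\item[(2)] For $n\geq3$, the function $P(K_n,t)/t^n$ vanishes at $n-2$ and $n-1$ and is negative in between. So the interval $[n-1,\infty)$ cannot be enlarged to $[n-2,\infty)$. The complete digraph has the same polynomial.
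\end{itemize}
\end{remark}

\subsection{Type $D$}

\begin{theorem}
\label{thm:D}
Let $\A$ be a set of proper flats of $\A_{D_\ell}$. Then $\chi(\A,t)/t^\ell$ is weakly increasing for $t\geq2\ell-3$.
\end{theorem}

\begin{proof}
Take $m=2$ and $\gamma=\gamma_\A$. By Theorem \ref{thm:ABC} and continuity, it is enough to prove $F_\gamma'(t)\geq0$ for $\ell-2<r<\ell-1$. In this range we still have $\nu_t(Y)>0$ for all $Y\in L(I\sm i)$.

First we show that $c(Y,X)\geq0$ unless $Y^*=V$. This is clear for $X=Y^0$. For $X=Y^{B,g}$ we need $U(Y,B)\leq2/(2r+1)$. Lemma \ref{lem:estimate} (1) gives this if $N\leq\ell-3$, and Lemma \ref{lem:estimate} (2) gives it if some $b_j\geq2$. In the remaining case $Y$ has $\ell-1$ singleton blocks, so $Y^*=V$.

The flats of $L(I)$ lying in no hyperplane of $\A_{D_\ell}$ are $V$ and the coordinate hyperplanes. Call them \emph{generic}. The function $\gamma$ equals $1$ on them. Let $\Sigma$ be the part of (\ref{eq:derivative}) in which $Y^*$ is generic and $X$ is not. The terms in which both are generic vanish, and those with $Y^*$ not generic are nonnegative. Hence $F_\gamma'(t)\geq\Sigma$.

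For a flat $X$ that is not generic, put $\A_X=\{H\in\A_{D_\ell}\mid X\subset H\}$. Since $\gamma$ is increasing,
\[
1-\gamma(X)\geq\frac1{|\A_X|}\sum_{H\in\A_X}\bigl(1-\gamma(H)\bigr).
\]
Equality holds when $X$ is a hyperplane of $V$, and this includes every term of $\Sigma$ with a negative coefficient. Substituting, we obtain
\begin{equation}
\label{eq:kappa}
F_\gamma'(t)\geq\sum_{H\in\A_{D_\ell}}\kappa_H\bigl(1-\gamma(H)\bigr),
\end{equation}
where the numbers $\kappa_H$ do not depend on $\A$. The construction is invariant under signed permutations of the coordinates, which act transitively on $\A_{D_\ell}$. So all $\kappa_H$ have a common value $\kappa$.

To find the sign of $\kappa$, take $\A=\A_{D_\ell}$. Then $\gamma$ vanishes on every flat that is not generic, and (\ref{eq:kappa}) is an equality. Thus
\[
\ell(\ell-1)\,\kappa=\frac d{dt}\frac{\chi(\A_{D_\ell},t)}{t^\ell}.
\]
By (\ref{eq:chiD}), the function $\chi(\A_{D_\ell},t)/t^\ell$ is a product of positive increasing factors for $t>2\ell-3$. Therefore $\kappa>0$.
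\end{proof}

\subsection{Order polynomials}

We now replace flats by faces of alcoves. Let $n\geq2$. For $w\in\frakS_n$ and $S\subset\{1,\dots,n-1\}$, define the \emph{face}
\[
\sigma_{w,S}=\left\{x\in\bR^n\ \middle|\
\begin{array}{ll}
x_{w(j)}=x_{w(j+1)}&\text{for }j\in S\\
x_{w(j)}>x_{w(j+1)}&\text{for }j\notin S
\end{array}\right\}.
\]
The equalities divide $w$ into $k=n-|S|$ runs, of lengths $a_1,\dots,a_k$. The face $\sigma_{w,S}$ contains $\binom qk$ points of $\{1,\dots,q\}^n$. So for any union $K$ of faces, the number $\Omega(K,q)$ of points of $\{1,\dots,q\}^n$ in $K$ is a polynomial in $q$.

\begin{theorem}
\label{thm:faces}
If $K\subset\bR^n$ is closed and is a union of faces, then $\Omega(K,t)/t^n$ is weakly decreasing on $[3n,\infty)$.
\end{theorem}

The proof rests on two lemmas. Fix $t\geq3n$ and put
\[
\pi_t(S)=\frac1{t^n}\binom tk\frac{n!}{a_1!\cdots a_k!}>0.
\]
Since the faces partition the cube, $\sum_S\pi_t(S)=1$. We abbreviate $S\cup\{j\}$ and $S\sm\{j\}$ to $S+j$ and $S-j$.

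If $j\notin S$ separates runs of lengths $a$ and $b$, then
\[
\beta_j(S):=\frac{\pi_t(S+j)}{\pi_t(S)}=\varepsilon_k\,\phi(a,b),
\]
where
\[
\varepsilon_k=\frac k{t-k+1},\qquad\phi(a,b)=\frac{a!\,b!}{(a+b)!}.
\]

\begin{lemma}
\label{lem:weak}
Let $i\notin S$. The differences $\beta_j(S)-\beta_j(S+i)$, for $j\notin S+i$, are nonnegative, and their sum is at most $5/8$.
\end{lemma}

\begin{proof}
Write $\beta_j(S)=\varepsilon_k\phi_j$ and $\beta_j(S+i)=\varepsilon_{k-1}\phi_j'$. The difference is
\[
(\varepsilon_k-\varepsilon_{k-1})\phi_j+\varepsilon_{k-1}(\phi_j-\phi_j').
\]
Both terms are nonnegative, because $\varepsilon_k$ increases with $k$ and $\phi$ decreases in each variable. There are $k-2$ indices $j$, and $\phi_j\leq1/2$. As $t\geq3k$, the first terms sum to at most
\[
\frac12\cdot\frac{t+1}{t-k+1}\cdot\frac{k-2}{t-k+2}\leq\frac38.
\]

Suppose that $i$ separates runs of lengths $a$ and $b$, named so that $a\leq b$. Then $\phi_j\neq\phi_j'$ only at the two outer ends of these runs. For positive integers $x,y$, the quantity
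\[
\phi(x,y)-\phi(x,y+1)=\frac{x\cdot x!\,y!}{(x+y+1)!}
\]
is weakly decreasing in $x$, since replacing $x$ by $x+1$ multiplies it by $\frac{(x+1)^2}{x(x+y+2)}\leq1$. The changes in $\phi_j$ are therefore largest when the neighboring runs have length $1$. This gives
\[
\sum_j(\phi_j-\phi_j')\leq\frac1{a+1}+\frac1{b+1}-\frac2{a+b+1}\leq\frac1{a+1}\leq\frac12.
\]
Since $\varepsilon_{k-1}\leq1/2$, the second terms sum to at most $1/4$.
\end{proof}

For a function $u$ of $S$ and for $j\notin S$, let $\nabla_ju(S)=u(S+j)-u(S)$. Define
\[
\cL u(S)=\sum_{j\in S}\nabla_ju(S-j)-\sum_{j\notin S}\beta_j(S)\nabla_ju(S).
\]
For any function $f$, summation by parts gives
\begin{equation}
\label{eq:parts}
\sum_S\pi_t(S)f(S)\,\cL u(S)=\sum_S\sum_{j\notin S}\pi_t(S+j)\,\nabla_jf(S)\,\nabla_ju(S).
\end{equation}

\begin{lemma}
\label{lem:poisson}
There is a function $u$ with $\cL u=-\frac d{dt}\log\pi_t$ and $\nabla_iu(S)\geq0$ for all $S$ and all $i\notin S$.
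\end{lemma}

\begin{proof}
By (\ref{eq:parts}), $\cL$ is self-adjoint for the inner product with weights $\pi_t$, and its kernel consists of the constants. The function
\[
\psi(S)=-\frac d{dt}\log\pi_t(S)=\frac nt-\sum_{j=0}^{k-1}\frac1{t-j}
\]
is orthogonal to the constants, because $\sum_S\pi_t(S)=1$. So $\cL u=\psi$ has a solution. Moreover,
\[
\frac1t\leq\nabla_i\psi(S)=\frac1{t-k+1}\leq\frac3{2t}.
\]

Subtracting the equations $\cL u=\psi$ at $S+i$ and at $S$, we find
\begin{equation}
\label{eq:max}
\begin{split}
\nabla_i\psi(S)={}&\bigl(1+\beta_i(S)\bigr)\nabla_iu(S)\\
&+\sum_{j\in S}\bigl(\nabla_iu(S)-\nabla_iu(S-j)\bigr)\\
&+\sum_{j\notin S+i}\beta_j(S+i)\bigl(\nabla_iu(S)-\nabla_iu(S+j)\bigr)\\
&+\sum_{j\notin S+i}\bigl(\beta_j(S)-\beta_j(S+i)\bigr)\nabla_ju(S).
\end{split}
\end{equation}
Suppose that the minimum of $\nabla_iu(S)$ over all pairs $(S,i)$ is $-\lambda<0$. Let $M$ be the larger of $0$ and the maximum of $\nabla_iu(S)$.

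At a minimizing pair, the first two sums in (\ref{eq:max}) are nonpositive. Lemma \ref{lem:weak} then gives $\frac1t\leq-\lambda+\frac58M$. In particular $M>0$. At a maximizing pair we get in the same way $\frac3{2t}\geq M-\frac58\lambda$. Combining the two inequalities yields
\[
\frac1t+\lambda\leq\frac{15}{16t}+\frac{25}{64}\lambda,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
Let $f(S)$ be the proportion of the permutations $w$ with $\sigma_{w,S}\subset K$. Each face of type $S$ arises from exactly $a_1!\cdots a_k!$ permutations, so
\[
\frac{\Omega(K,t)}{t^n}=\sum_Sf(S)\pi_t(S).
\]
The face $\sigma_{w,S+j}$ lies in the closure of $\sigma_{w,S}$. Since $K$ is closed, it follows that $\nabla_jf\geq0$. With $u$ as in Lemma \ref{lem:poisson}, formula (\ref{eq:parts}) gives
\[
\frac d{dt}\frac{\Omega(K,t)}{t^n}=-\sum_S\sum_{j\notin S}\pi_t(S+j)\,\nabla_jf(S)\,\nabla_ju(S)\leq0.\qedhere
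\]
\end{proof}

\begin{corollary}
\label{cor:order}
For every poset $P$ with $n$ elements, $\Omega(P,t)/t^n$ is weakly decreasing on $[3n,\infty)$.
\end{corollary}

\begin{proof}
For $n=1$ the function is constant. For $n\geq2$, apply Theorem \ref{thm:faces} to the cone $K=\{x\mid x_i\leq x_j\text{ whenever }i\leq_Pj\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bw} J. E. Bartels, D. J. A. Welsh, The Markov chain of colourings. \emph{Integer Programming and Combinatorial Optimization}, Lecture Notes in Comput. Sci. 920, Springer, 1995, 373--387.

\bibitem{bs} A. Blass, B. E. Sagan, Characteristic and Ehrhart polynomials. \emph{J. Algebraic Combin.} 7 (1998), 115--126.

\bibitem{cpp} S. H. Chan, I. Pak, G. Panova, Effective poset inequalities. arXiv:2205.02798.

\bibitem{cha} S. Chatterjee, A new method of normal approximation. \emph{Ann. Probab.} 36 (2008), 1584--1610.

\bibitem{crew} L. Crew, B. Keller, K. Kuehr, S. Y. Lin, M. I. Monroy Rodr\'iguez, T. Williams, Properties of the dichromatic polynomial. arXiv:2611.13273.

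\bibitem{dob} R. L. Dobrushin, The description of a random field by means of conditional probabilities and conditions of its regularity. \emph{Theory Probab. Appl.} 13 (1968), 197--224.

\bibitem{dong} F. M. Dong, Proof of a chromatic polynomial conjecture. \emph{J. Combin. Theory Ser. B} 78 (2000), 35--44.

\bibitem{fad} S. Fadnavis, A note on the shameful conjecture. arXiv:1502.06032.

\bibitem{fmp} L. Ferroni, A. H. Morales, G. Panova, Skew shapes, Ehrhart positivity and beyond. arXiv:2503.16403.

\bibitem{hs} B. Helffer, J. Sj\"ostrand, On the correlation for Kac-like models in the convex case. \emph{J. Statist. Phys.} 74 (1994), 349--409.

\bibitem{ny} B. Ning, Y. Yang, On derivatives and higher-order derivatives of chromatic polynomials. arXiv:2604.13221.

\bibitem{rad} J. Radhakrishnan, An entropy proof of Bregman's theorem. \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.

\bibitem{sey} P. Seymour, Two chromatic polynomial conjectures. \emph{J. Combin. Theory Ser. B} 70 (1997), 184--196.

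\bibitem{ec1} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 1}, second edition. Cambridge University Press, 2012.

\bibitem{yos} M. Yoshinaga, Worpitzky partitions for root systems and characteristic quasi-polynomials. \emph{Tohoku Math. J.} 70 (2018), 39--63.

\bibitem{zkw} X. Zhao, L. Kang, Y. Wang, A vertex-linear threshold for eventually Tur\'an good and the cluster method. arXiv:2609.25038.

\end{thebibliography}

\end{document}
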